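# Stable limit cycles and a cascade of Hopf bifurcations in addition-shattering kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clusters that absorb monomers at rate $s$ and shatter at rate $Bs^\beta$ have been seen numerically to oscillate without decay. We prove that the infinite system of rate equations does oscillate. For every $\beta>1$, its steady state undergoes infinitely many Hopf bifurcations as $B\to0$, at asymptotically explicit values of $B$. For $0<\beta\le1$ and small $B$, no eigenvalue is unstable. For $\beta$ slightly above 1, the first bifurcation is supercritical and creates a stable limit cycle, and we determine the singularity of the critical curve. For $\beta=2$, and for all other $\beta>1$ with at most finitely many exceptions, at least $\mathrm{const}\times\ln(1/B)$ limit cycles coexist at every small $B$.

---

A well-mixed population of clusters that merge and break obeys infinitely many quadratic ordinary differential equations, one for the density $c_s$ of each cluster size $s$. If the rates satisfy detailed balance, a free energy decreases along solutions and excludes periodic motion. Without detailed balance the system may settle on a limit cycle, but this is much easier to observe than to prove.

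Persistent oscillations have been found numerically in driven coagulation [1] and in closed systems with shattering [2–4]. Pego and Velázquez [5] proved that Hopf bifurcations occur in a *finite* Becker–Döring system with atomization, and left the stability of the orbits open. Niethammer et al. [6] studied an open Becker–Döring system through a formally derived limit model. Fortin and Choi [7] treated linear rates with additional collisional shattering. They obtained an exact integral equation for the monomer density and mapped its linear instability.

Budzinskiy, Matveev and Krapivsky [8] considered monomer addition with spontaneous shattering:

$$\frac{dc_s}{dt}=c_1[(s-1)c_{s-1}-sc_s]-Bs^\beta c_s,\qquad s\ge2,\tag{1a}$$

$$\frac{dc_1}{dt}=B\sum_{s\ge2}s^{\beta+1}c_s-c_1^2-c_1,\qquad \sum_{s\ge1}sc_s=1.\tag{1b}$$

From large truncations they inferred that, for $\beta>1$, a stable limit cycle appears when $B$ falls below a value $B_{\rm crit}(\beta)$, which is singular at $\beta=1$. They saw at most one unstable pair of eigenvalues. They asked for a proof of oscillations in an infinite system, and noted that no aggregation-fragmentation system with several limit cycles was known.

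In this Letter we settle both points for the untruncated equations (1). The proofs are in the Supplementary Material (SM). Distances between size distributions are measured in the norm $\sum s^2|c_s|$. A limit cycle means a nonconstant periodic orbit that is isolated among periodic orbits of nearby period.

In terms of the mass fractions $m_s=sc_s$, the unique steady state [8] is

$$\bar m_s=\bar u\prod_{j=2}^s\frac{j}{j+b_j},\qquad b_s=b(s)=\beta\,(s/L)^\beta,\qquad B=\beta\bar uL^{-\beta}.\tag{2}$$

The monomer density $\bar u$ is fixed by $\sum\bar m_s=1$, and $L$ is the cutoff size. Both $\bar u$ and $B$ decrease strictly with $L$, so we may use $T=\ln L$ as the parameter. We show in the SM that

$$B=\frac{\beta}{\Gamma(1+1/\beta)}\,e^{-(\beta+1)T}\,[1+o(1)],\qquad T\to\infty.\tag{3}$$

The oscillations come from a delay. On the clock $\tau=\int c_1\,dt$ clusters grow exponentially, so a dimer needs a time close to $T$ to reach the sizes at which it shatters. For large $T$, the modes $e^{\lambda\tau}$ near the imaginary axis are governed by

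$$1+H(\lambda)e^{-\lambda T}=0,\qquad H(\lambda)=(\beta+\lambda)\,\frac{\Gamma(2+\lambda)\,\Gamma\big((1-\lambda)/\beta\big)}{\Gamma(1/\beta)}.\tag{4}$$

The static gain of this feedback loop is $H(0)=\beta$, which explains the threshold $\beta=1$. For $\beta>1$ there is exactly one $\Omega>0$ with $|H(i\Omega)|=1$. Let $\vartheta(\omega)$ be the continuous argument of $H(i\omega)$ with $\vartheta(0)=0$, and put

$$\Theta_k=\frac{(2k-1)\pi+\vartheta(\Omega)}{\Omega},\qquad k=1,2,\dots\tag{5}$$

**Theorem 1.** *If $0<\beta\le1$ and $B$ is small enough, the linearization of (1) about the steady state has no eigenvalue in the closed right half-plane.*

*If $\beta>1$, then in a range $0<B<B_0(\beta)$ eigenvalues lie on the imaginary axis precisely at a sequence of amplitudes*

$$B^{(k)}=\frac{\beta}{\Gamma(1+1/\beta)}\,e^{-(\beta+1)\Theta_k}\,[1+o(1)],\qquad k\to\infty.\tag{6}$$

*At each of them, one simple pair crosses transversally to the right as $B$ decreases, and a branch of positive periodic solutions bifurcates. The number of unstable eigenvalues is*

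$$\frac{\Omega}{\pi(\beta+1)}\ln\frac1B+O(1).$$

Thus the single unstable pair seen in [8] is only the first of infinitely many. For $\beta=2$ and $k=1$, the leading term of (6) is about $1.6\times10^{-6}$. We claim no error bound there, but this value lies between the amplitudes $1.2\times10^{-6}$ and $3.2\times10^{-6}$ at which oscillations respectively persisted and decayed in [8].

**Theorem 2.** *There are $\beta_*>1$ and $B_*>0$ such that each $\beta\in(1,\beta_*)$ has a critical amplitude $B_{\rm crit}(\beta)<B_*$ with the following properties.*

*(i) The steady state is asymptotically stable for $B_{\rm crit}<B\le B_*$ and unstable for all $B<B_{\rm crit}$.*

*(ii) For $B$ slightly below $B_{\rm crit}$, Eqs. (1) have an orbitally asymptotically stable limit cycle, with amplitude of order $\sqrt{B_{\rm crit}-B}$.*

*(iii) As $\beta\downarrow1$,*

$$B_{\rm crit}=\exp\left[-2\pi\sqrt{\frac{\pi^2/6-1}{\beta-1}}-4+O\big(\sqrt{\beta-1}\big)\right],\tag{7}$$

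*and the period at onset is asymptotic to $B_{\rm crit}^{-1/2}\ln(1/B_{\rm crit})$.*

**Theorem 3.** *Let $\beta>1$ lie outside a certain finite, possibly empty, set, which does not contain $2$. Then there is $\sigma(\beta)>0$ such that, for every sufficiently small $B$, Eqs. (1) have at least $\sigma(\beta)\ln(1/B)$ distinct positive limit cycles of unit mass.*

The strategy of locating eigenvalues through a limiting characteristic function follows [5]. Elimination of all densities except $c_1$ was used for linear rates in [7]. The counting behind Theorem 3 adapts the reappearance of periodic orbits in delay equations, due to Yanchuk and Perlikowski [9]. The new ingredient is a uniform approximation of the full nonlinear problem by a mass balance with state-dependent delay. It makes the cubic coefficient of the bifurcation explicit.

To summarize, the infinite system (1) has stable limit cycles, infinitely many Hopf points, and arbitrarily many coexisting cycles. Some questions remain. We prove stability of a cycle only for $\beta$ near 1 and $B$ near $B_{\rm crit}$, so the stability of the cycles simulated at $\beta=2$ is not covered. The constants $\beta_*$ and $B_*$ are not explicit, and we do not treat $B>B_*$. Theorem 3 makes no claim about stability. Whether (1) can be chaotic is also open.

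---

## Supplementary material: Stable limit cycles and a cascade of Hopf bifurcations in addition-shattering kinetics

Throughout, $L$ is large and $\varepsilon=L^{-\gamma}$, where $\gamma>0$ may decrease from line to line. Powers of $T$ can therefore be absorbed in $O(\varepsilon)$. Unless stated otherwise, $\gamma$ and the implied constants are uniform for $\beta$ in compact subsets of $(0,\infty)$. We write

$$g(\lambda)=\frac{H(\lambda)}{\beta+\lambda},\qquad G(\lambda)=H(\lambda)e^{-\lambda T},\qquad \ell=\ln H.$$

### A. Phase space and linearization about the steady state

Equations (1) are equivalent to

$$\dot m_s=m_1s(m_{s-1}-m_s)-Bs^\beta m_s\quad(s\ge2),\qquad m_1=1-\sum_{s\ge2}m_s.\tag{S1}$$

Let $\beta>1$. The operator $A={\rm diag}(s^\beta)$ on $\ell^1$ is sectorial with compact resolvent, and the domain of $A^{1/\beta}$ is $\{\sum s|m_s|<\infty\}$. The addition term is a continuous quadratic map from this domain to $\ell^1$. Since $1/\beta<1$, (S1) is a semilinear parabolic equation. We use three standard facts about such equations [10,11].

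- **(H1)** A steady state is asymptotically stable if all eigenvalues have negative real part. It is unstable if one has positive real part.
- **(H2)** Suppose that at $T=T_k$ the only eigenvalues on the imaginary axis are a simple nonzero pair, which crosses with nonzero speed. Then a smooth family of periodic orbits of amplitude $a$ bifurcates, tangent to the critical eigenspace. Along it, $T$ and the frequency change by $O(a^2)$.
- **(H3)** Suppose also that all other eigenvalues have negative real part, and that $\lim_{a\to0}(T-T_k)/a^2$ is nonzero, with the orbits on the side where the pair is unstable. Then the small orbits are orbitally asymptotically stable.

For any $\beta>0$, a perturbation $\bar m_sy_se^{\bar u\lambda t}$ solves the linearization of (S1) if and only if $\sum\bar m_sy_s=0$ and

$$(\lambda+s+b_s)y_s=(s+b_s)y_{s-1}+b_sy_1,\qquad s\ge2.\tag{S2}$$

Let ${\rm Re}\,\lambda\ge-1$. Then $y_1=0$ forces $y=0$, so we set $y_1=1$. Equation (S2) gives

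$$|y_s|\le\frac{s}{s-1}|y_{s-1}|+\frac{b_s}{s-1},\qquad\text{hence}\qquad |y_s|\le s(1+b_s).$$

The $\bar m_s$ decay faster than any power. Therefore

$$D(\lambda)=\sum_{s\ge1}\bar m_sy_s(\lambda),\qquad \Delta(\lambda)=(\beta+\lambda)D(\lambda)\tag{S3}$$

are analytic, and $\bar u\lambda$ is an eigenvalue exactly when $D(\lambda)=0$.

A simple zero gives a simple eigenvalue. Indeed, a generalized eigenvector can be normalized to have no monomer component. It is then proportional to $\bar m_s\partial_\lambda y_s$, and mass conservation forces $D'(\lambda)=0$.

We need two more properties of $D$. By dominated convergence, $D\to\bar u$ as $|\lambda|\to\infty$ in the right half-plane. For $\beta\ge1$, (2) gives $\bar m_s\lesssim e^{-s/2L}$, so $|D|\lesssim L^2$ for ${\rm Re}\,\lambda\ge-1$.

### B. Yule process and the delayed mass balance

When $c_1>0$, put $v=c_1/\bar u$ and use the clock $\tau$, with primes denoting derivatives. Then

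$$m_s'=s(m_{s-1}-m_s)-\frac{b_sm_s}{v}\quad(s\ge2),\qquad m_1=\bar uv.\tag{S4}$$

Let $v$ be a continuous complex function on $\mathbb R$ with $\|v-1\|_\infty<1/3$, so that $|1/v-1|<1/2$. Duhamel's formula gives a unique solution of (S4) with bounded components, and

$$\|m_s\|_\infty\le\frac{s}{s+b_s/2}\|m_{s-1}\|_\infty.$$

This solution is analytic in $v$, decays in $s$ faster than any power, and is positive if $v$ is real. Put $\mathcal M[v]=\sum_{s\ge2}m_s$. Periodic solutions of (1) with $v$ in this ball correspond exactly to real periodic solutions of

$$\mathcal F[v]:=(\beta+\partial_\tau)\big(\bar uv+\mathcal M[v]-1\big)=0,\tag{S5}$$

because $\beta+\partial_\tau$ is injective on periodic distributions.

Let $W$ be a random variable with density $w^2e^{-w}/2$ on $w>0$. Define

$$\mathcal M_0[v](\tau)=\frac{2}{\Gamma(1+1/\beta)}\int_{\mathbb R}v(\tau-T-\sigma)\,e^{\sigma}\,\mathbb E\,e^{-W^\beta e^{\beta\sigma}V(\tau)}\,d\sigma,\qquad V(\tau)=\beta\int_0^\infty\frac{e^{-\beta r}\,dr}{v(\tau-r)}.\tag{S6}$$

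**Lemma 1.** *On the ball $\|v-1\|_\infty<1/3$, the maps $\mathcal M$ and $\mathcal M_0$ are analytic with values in $C_b^1(\mathbb R)$, and are bounded uniformly in $L$. Moreover,*

$$\|\mathcal M[v]-\mathcal M_0[v]\|_{C^1}=O(\varepsilon),\qquad \bar uL\,\Gamma(1+1/\beta)=1+O(\varepsilon).$$

The second estimate gives (3). By Cauchy's inequalities, the first also holds for each Taylor coefficient at $v=1$.

*Proof.* Let $Y_r$ be the pure birth process with $Y_0=2$ and birth rate $Y_r+1$. Then $Y_r+1$ is a Yule process with three ancestors, so

$$\mathbb P(Y_r=s)=\binom s2e^{-3r}(1-e^{-r})^{s-2}\le s^2e^{-3r}.$$

Kendall's representation [12] realizes it as $Y_r=2+\Pi\big(W(e^r-1)\big)$, where $\Pi$ is a unit Poisson process independent of $W$. Hence $\|Y_r-We^r\|_q\lesssim e^{r/2}$ for each finite $q$. With $\gamma_0=\min(\beta,1)/2$, it follows that

$$\|b(Y_r)-b(We^r)\|_2\lesssim(e^r/L)^\beta e^{-\gamma_0r}.\tag{S7}$$

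Write the addition term of (S4) as $[sm_{s-1}-(s+1)m_s]+m_s$. The bracket is the forward equation of $Y$, with a source $2\bar uv$ at $s=2$. Iterating Duhamel's formula gives, for $j=0,1$,

$$I_j:=\sum_{s\ge2}b_s^jm_s(\tau)=2\bar u\int_0^\infty v(\tau-r)\,e^r\,\mathbb E\big[b(Y_r)^je^{-Z_r}\big]dr,\qquad Z_r=\int_0^r\frac{b(Y_{r'})\,dr'}{v(\tau-r+r')}.$$

Define $I_j^0$ by replacing $Y_r$ with $We^r$ and both lower limits with $-\infty$. This turns $Z_r$ into $Z_r^0=(We^r/L)^\beta V(\tau)$, so that

$$I_0^0=\bar uL\,\Gamma(1+1/\beta)\,\mathcal M_0[v].$$

Fix a small $\eta>0$. We estimate $(I_j-I_j^0)/\bar u$ on three ranges of $r$.

The range $r<0$ occurs only in $I_j^0$ and contributes $O(1)$.

For $0\le r\le(1+\eta)T$, put $\xi=(e^r/L)^\beta\le L^{\beta\eta}$. By (S7), $\|Z_r-Z_r^0\|_2\lesssim\xi e^{-\gamma_0r}$. Both exponents have positive real part, so $|e^{-Z_r}-e^{-Z_r^0}|\le|Z_r-Z_r^0|$. The two expectations thus differ by $O\big((1+\xi)\xi e^{-\gamma_0r}\big)$. This range contributes $O\big(L^{(1+\eta)(1-\gamma_0)+2\beta\eta}\big)$.

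For $r>(1+\eta)T$, monotonicity of $Y$ gives ${\rm Re}\,Z_r\ge b(Y_{r-1})/2$. Also, $\mathbb E[b(Y_r)\,|\,Y_{r-1}]\lesssim b(Y_{r-1})$. The expectation in $I_j$ is therefore

$$\lesssim e^{-3r}\sum_ss^2(1+b_s)e^{-b_s/2}\lesssim L^3e^{-3r}.$$

The same bound holds in $I_j^0$, because the density of $W$ is at most $w^2$ and ${\rm Re}\,V\ge1/2$. This range contributes $O(L^{1-2\eta})$.

For small $\eta$ we conclude that $I_j-I_j^0=O(\bar uL\varepsilon)$. The same bounds give $I_j^0=O(\bar uL)$.

At $v=1$ we have $I_0=1-\bar u$. Also $\mathcal M_0[1]=1$, because $\mathbb EW^{-1}=1/2$. This proves the estimate for $\bar uL$, and with it the $C^0$ estimate for $\mathcal M-\mathcal M_0$. The $C^1$ estimate follows from

$$I_0'=I_0+2\bar uv-I_1/v,\qquad (I_0^0)'=I_0^0-I_1^0/v.$$

The first identity is the sum of (S4). The second follows by using $\tau-r$ as the integration variable before differentiating. ∎

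For real $v$, put $V=e^{\beta x}$. Since $V'=\beta(1/v-V)$, formula (S6) becomes

$$\mathcal M_0[v]=e^{-x}\,(K*v)(\tau-T+x),\qquad v=\frac{e^{-\beta x}}{1+x'},\tag{S8}$$

where

$$K(\sigma)=\frac{2e^\sigma\,\mathbb Ee^{-W^\beta e^{\beta\sigma}}}{\Gamma(1+1/\beta)}.$$

Using $\mathbb EW^{\lambda-1}=\Gamma(2+\lambda)/2$, we find

$$\int_{\mathbb R} e^{-\lambda\sigma}K(\sigma)\,d\sigma=g(\lambda),\qquad -2<{\rm Re}\,\lambda<1.$$

**Lemma 2.** *Uniformly in real $\omega$,*

$$\Delta(i\omega)=1+i\bar u\omega+G(i\omega)+O(\varepsilon).$$

*For $\beta\ge1$ and bounded $\omega$, the first derivatives of $\Delta(i\omega)-1-G(i\omega)$ in $\omega$ and $T$ are also $O(\varepsilon)$.*

*Proof.* Let $\lambda=i\omega$. By (S2), the derivative of $\mathcal M$ at $v=1$ multiplies $e^{\lambda\tau}$ by $D(\lambda)-\bar u$. By (S8), the derivative of $\mathcal M_0$ multiplies it by

$$D_0(\lambda)=\frac1{\beta+\lambda}+g(\lambda)e^{-\lambda T}.$$

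The $C^1$ bound of Lemma 1 gives the first claim.

For $\beta\ge1$, the difference $D-D_0$ is $O(L^2)$ in the strip $|{\rm Re}\,\lambda|\le1/2$ and $O(\varepsilon)$ on its center line. By the three-lines theorem, it is $O(\varepsilon)$ in a narrower fixed strip. Cauchy's inequality then bounds the $\omega$-derivative.

Finally, the functional $\mathcal M/\bar u$ is linear in the source $v$, and it contains $L$ only through $b_s/v$. Replacing $v$ by $e^{\beta z}v$ thus amounts to replacing $T$ by $T+z$ and multiplying by $e^{\beta z}$. The same is true of $L\mathcal M_0$. Applying Lemma 1 near $v=e^{\beta z}$ extends the estimates for $\bar uL$ and $D-D_0$ to complex $z$ in a fixed disc. Cauchy's inequality bounds the $T$-derivative. ∎

### C. Crossings of the imaginary axis

The product formula for the gamma function gives

$$|H(i\omega)|^2=\frac{\beta^2+\omega^2}{1+\omega^2}\prod_{n\ge1}\left[1+\frac{\omega^2}{(1+n\beta)^2}\right]^{-1}\left[1+\frac{\omega^2}{(1+n)^2}\right]^{-1}.\tag{S9}$$

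Hence $|H(i\omega)|\le\max(\beta,1)(1+\omega^2/4)^{-1/2}$. For $\beta\ge1$ and $\omega\ge0$, we also have

$$\mathrm{Im}\,\ell'(i\omega)=-\frac{d}{d\omega}\ln|H(i\omega)|\ge\frac{\omega}{4+\omega^2}.\tag{S10}$$

In particular, $\Omega$ exists and is unique for $\beta>1$.

*Stability.* Let $E(\lambda)=\Delta(\lambda)/(1+\bar u\lambda)$, which tends to 1 at infinity in the right half-plane. For $|\omega|\le1/T$, the argument of $G(i\omega)/(1+i\bar u\omega)$ is $-\omega T+O(1/T)$, which lies in $(-\pi/2,\pi/2)$. So ${\rm Re}\,E(i\omega)>0$ there, by Lemma 2. Now suppose that

$$\beta\le1+\frac1{20T^2}.\tag{S11}$$

For $|\omega|\ge1/T$ we then have $|G(i\omega)|\le1-1/(20T^2)$, and again ${\rm Re}\,E(i\omega)>0$. By the minimum principle, $E$ has no zero in the closed right half-plane. This proves the first part of Theorem 1.

*Location of the crossings.* Let $1<\beta\le\beta_0$ and $T\ge T_0$, with $T_0$ large depending only on $\beta_0$. Suppose that $\Delta(i\omega)=0$ with $\omega\ge0$. The preceding argument gives $\omega>1/T$. Lemma 2 gives $|G(i\omega)|\ge1-O(\varepsilon)$, so $\omega$ is bounded and $G(i\omega)=-1+O(\varepsilon)$.

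The modulus of this relation, with (S10), gives $\omega=\Omega+O(\varepsilon)$. Its phase gives

$$\omega T-\vartheta(\omega)=(2k-1)\pi+O(\varepsilon).$$

Here $k\ge1$, since $\vartheta(\omega)=O(\omega)$. Therefore $T=\Theta_k+O(\varepsilon)$.

Conversely, let $\Theta_k$ be large. Then $\Omega\gtrsim1/\Theta_k$ by (5). The map $(\omega,T)\mapsto1+G(i\omega)$ vanishes at $(\Omega,\Theta_k)$. Its partial derivatives there are $i(T-\ell')$ and $i\Omega$, where $\ell'=\ell'(i\Omega)$. Its real Jacobian determinant is

$$\Omega\,{\rm Im}\,\ell'\gtrsim T^{-2}.$$

The inverse Jacobian matrix is thus $O(T^3)$, while the second derivatives are $O(T^2)$. By Lemma 2 and the contraction principle, $\Delta(i\omega)$ has exactly one zero $(\omega_k,T_k)$ within distance $\Theta_k^{-6}$ of $(\Omega,\Theta_k)$. It satisfies

$$\omega_k=\Omega+O(\varepsilon),\quad T_k=\Theta_k+O(\varepsilon),\quad \Delta_\lambda=T-\ell'+O(\varepsilon),\quad \Delta_T=i\Omega+O(\varepsilon).\tag{S12}$$

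So the eigenvalue is simple, and its conjugate is the only other eigenvalue on the axis. Its speed is

$${\rm Re}\,\frac{d\lambda}{dT}=-{\rm Re}\,\frac{\Delta_T}{\Delta_\lambda}=\frac{\Omega\,{\rm Im}\,\ell'}{|T-\ell'|^2}+O(\varepsilon)>0.\tag{S13}$$

Now (H2) supplies the periodic solutions, which are positive by (S4). Equations (3) and (S12) give (6). The number of unstable eigenvalues is finite and changes only at the $T_k$. It increases by two at each of them, so it equals $\Omega T/\pi+O(1)$. This completes the proof of Theorem 1.

### D. The cubic coefficient

Put $\lambda=i\omega$, and let $\langle f\rangle_n$ be the coefficient of $e^{n\lambda\tau}$ in a function of period $2\pi/\omega$. By translation invariance, the symmetric quadratic and cubic Taylor terms of $\mathcal F$ at $v=1$ act on exponentials through symbols $q_2$ and $q_3$.

Let $v=1+2a\cos\omega\tau+y_\perp$, where $y_\perp=O(a^2)$ has no harmonics $\pm1$. If $\langle\mathcal F\rangle_0=\langle\mathcal F\rangle_2=0$, then

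$$\langle y_\perp\rangle_0=-\frac{2q_2(\lambda,-\lambda)}{\Delta(0)}a^2+O(a^3),\qquad \langle y_\perp\rangle_2=-\frac{q_2(\lambda,\lambda)}{\Delta(2\lambda)}a^2+O(a^3).$$

Substitution into the first harmonic gives

$$\langle\mathcal F\rangle_1=a\,[\Delta(\lambda)+\Lambda a^2+O(a^3)],\tag{S14}$$

$$\Lambda=3q_3(\lambda,\lambda,-\lambda)-\frac{4q_2(\lambda,0)q_2(\lambda,-\lambda)}{\Delta(0)}-\frac{2q_2(2\lambda,-\lambda)q_2(\lambda,\lambda)}{\Delta(2\lambda)}.$$

Define $\Lambda_0$ in the same way from $(\beta+\partial_\tau)(\mathcal M_0[v]-1)$, whose linear symbol is $1+G$. By (S6), $\Lambda_0$ is a smooth function of $\omega$ and of $\omega T$ modulo $2\pi$ wherever $1+G(2\lambda)\ne0$. By Lemma 1, $\Lambda=\Lambda_0+O(\varepsilon)$ as long as $\omega$ is bounded and $1+G(2\lambda)$ stays away from zero.

At $(\Omega,\Theta_k)$ we have $G(\lambda)=-1$, and

$$G(2\lambda)=G_2:=H(2\lambda)/H(\lambda)^2$$

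does not depend on $k$. By (S10), $|G_2|<1$. Also, $G_2\to1$ as $\beta\downarrow1$. Hence $1+G_2$ stays away from zero on $(1,\beta_0]$.

**Lemma 3.** *At $(\Omega,\Theta_k)$ we have $\Lambda_0=\mathcal C/(\beta^2+\Omega^2)$, where $\lambda=i\Omega$ and*

$$\mathcal C=(1+\beta-\lambda)\Big(x_0+x_2+\frac{1-\beta+\lambda}{2}\Big)-\frac{\lambda^2(4x_2+\lambda-\beta)}{\beta+\lambda},\tag{S15}$$

$$x_0=\beta-1+\frac{2\Omega^2}{1+\beta},\qquad x_2=-\frac12+\rho Q,$$

$$\rho=\frac{G_2}{1+G_2},\qquad Q=\frac{1+\beta}2-\lambda+\frac{\lambda^2}{\beta+2\lambda}.$$

*Proof.* Take $v=1+2a\cos\Omega\tau+a^2y$, with the real trigonometric polynomial $y$ chosen to cancel the quadratic terms. Then $\mathcal M_0[v]-1=O(a^3)$, and its first harmonic is $\Lambda_0a^3/(\beta+\lambda)+O(a^4)$.

In (S8), change variables to $\Phi=\tau+x(\tau)$ and write $X(\Phi)=x(\tau)$. Then

$$\tau=\Phi-X,\qquad d\tau=(1-X')\,d\Phi,\qquad v=e^{-\beta X}(1-X').$$

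Consider the residual

$$\mathcal E(\Phi)=e^X-(K*v)(\Phi-T)=-e^x(\mathcal M_0[v]-1).$$

It is $O(a^3)$. From here on, harmonics refer to $\Phi$, and

$$\langle\mathcal E\rangle_1=-\frac{\Lambda_0a^3}{\beta+\lambda}+O(a^4).\tag{S16}$$

Put $\mu=n\lambda$ and $\nu=\mu-\beta$. The $n$th Fourier coefficient of $v(\tau)$ equals $\langle(1-X')^2e^{\nu X}\rangle_n$. Integration by parts gives $\langle X'e^{\nu X}\rangle_n=(\mu/\nu)\langle e^{\nu X}\rangle_n$. Hence, for every $n$ including zero,

$$\langle\mathcal E\rangle_n=\langle e^X-1\rangle_n+G(\mu)\left\langle\frac{e^{\nu X}-1}{\nu}-\frac{X'^2e^{\nu X}}{\beta+\mu}\right\rangle_n.\tag{S17}$$

Let $z=\langle X\rangle_1$, so that $z=-a/(\beta+\lambda)+O(a^2)$. Write $\langle X\rangle_0=x_0|z|^2+O(a^3)$ and $\langle X\rangle_2=x_2z^2+O(a^3)$. At order $a^2$, the cases $n=0$ and $n=2$ of (S17) read

$$(1+\beta)x_0+1-\beta^2-2\Omega^2=0,$$

$$x_2+\frac12+G_2\Big(x_2+\lambda-\frac\beta2-\frac{\lambda^2}{\beta+2\lambda}\Big)=0.$$

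These give the stated values of $x_0$ and $x_2$.

For $n=1$, the linear term cancels because $G(\lambda)=-1$. Up to $O(a^4)$, the first harmonics of $X^2$, $X^3$, $X'^2$ and $X'^2X$ are $|z|^2z$ times

$$2(x_0+x_2),\qquad 3,\qquad -4\lambda^2x_2,\qquad -\lambda^2,$$

respectively. Thus $\langle\mathcal E\rangle_1=\mathcal C|z|^2z+O(a^4)$. Comparison with (S16) proves the lemma. ∎

### E. Sign of the cubic coefficient

**Lemma 4.** *As $\beta\downarrow1$,*

$${\rm Re}\,\mathcal C=\Big(\frac{\pi^4}{30}+\frac{\pi^2}{8}-\frac{15}{4}\Big)\Omega^4+O(\Omega^5),\qquad {\rm Im}\,\mathcal C=O(\Omega^3),$$

*and the constant in brackets is positive. Moreover, ${\rm Re}\,\mathcal C$ has at most finitely many zeros on $1<\beta<\infty$, and it is positive at $\beta=2$.*

*Proof.* Put $\delta=\beta-1$ and $\ell(\mu)=\ln\beta+\sum_{j\ge1}\kappa_j\mu^j$. At $\beta=1$ we have $H(\mu)=(1+\mu)^2\pi\mu/\sin\pi\mu$. So, up to $O(\delta)$,

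$$\kappa_1=2,\qquad\kappa_2=\zeta(2)-1,\qquad\kappa_3=\tfrac23,\qquad\kappa_4=\tfrac12[\zeta(4)-1].$$

The condition $|H(\lambda)|=1$ reads $\ln\beta+\kappa_2\lambda^2+\kappa_4\lambda^4=O(\lambda^6)$. In particular,

$$\delta=\kappa_2\Omega^2+O(\Omega^4).\tag{S18}$$

Use the same condition to eliminate $\kappa_2\lambda^2$ from $\ln G_2=\ell(2\lambda)-2\ell(\lambda)$. Counting $\delta$ as second order, we obtain, with errors $O(\Omega^5)$,

$$\begin{aligned}
\ln G_2&=-3\delta+4\lambda^3+\tfrac32\delta^2+12\kappa_4\lambda^4,\\
\rho&=\tfrac12+\tfrac14\ln G_2,\\
Q&=1-\lambda+\tfrac12\delta+\lambda^2-2\lambda^3-\delta\lambda^2+4\lambda^4,\\
x_0&=\delta-\lambda^2+\tfrac12\delta\lambda^2,\\
x_2&=-\tfrac12\lambda+\tfrac12(\lambda^2-\delta)+\tfrac34\delta\lambda+(1+3\kappa_4)\lambda^4-\tfrac54\delta\lambda^2.
\end{aligned}$$

The two terms of (S15), with their signs, are then

$$-\lambda^2+\tfrac12\lambda^3+\tfrac32\delta\lambda+(2+6\kappa_4)\lambda^4-\tfrac{11}4\delta\lambda^2\qquad\text{and}\qquad\lambda^2-2\lambda^4+2\delta\lambda^2.$$

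Their sum is

$$\mathcal C=\tfrac12\lambda^3+\tfrac32\delta\lambda+6\kappa_4\lambda^4-\tfrac34\delta\lambda^2+O(\Omega^5).$$

The first two terms are imaginary. The others give $(6\kappa_4+\tfrac34\kappa_2)\Omega^4$, and both $\kappa_2$ and $\kappa_4$ are positive. This proves the first claim.

For general $\beta$, put $S=1+\beta-\lambda-4\lambda^2/(\beta+\lambda)$. Then (S15) gives

$${\rm Re}\,\mathcal C=\frac{(\beta+1)(\beta-2)}2+\frac52\Omega^2+\Omega^2\,\frac{\Omega^2-\beta^2-2\beta}{\Omega^2+\beta^2}+{\rm Re}(\rho SQ).\tag{S19}$$

As $\beta\to\infty$, (S9) shows that $\Omega\to\infty$. The bound $|H(i\omega)|\le\beta|\Gamma(2+i\omega)|$ gives $\Omega=O(\ln\beta)$. By (S9) again,

$$|G_2|\le\left|\frac{\Gamma(2+2i\Omega)}{\Gamma(2+i\Omega)}\right|\to0.$$

Since $SQ=O(\beta^2)$, we get ${\rm Re}\,\mathcal C\sim\beta^2/2$. Thus ${\rm Re}\,\mathcal C$ is real analytic on $(1,\infty)$ and positive near both ends, so it has finitely many zeros.

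Finally, let $\beta=2$. The first three terms of (S19) sum to $\Omega^2(7\Omega^2+4)/(2\Omega^2+8)>0$. Also,

$$|H(i\omega)|^2=\frac{\pi\omega(1+\omega^2)(4+\omega^2)}{\sinh(\pi\omega)\cosh(\pi\omega/2)}.$$

This exceeds $1.08$ at $\omega=1$ and is below $0.98$ at $\omega=1.05$, so $1<\Omega<1.05$.

Let $f(x)=2\arctan x-\arctan2x$, which is increasing and satisfies $0<f(x)<2x^3$ for $x>0$. The product formula gives

$$\arg G_2=-f(\Omega)+\sum_{n\ge2}f(\Omega/2n).$$

Here $0.46<f(\Omega)<0.5$, and the sum is below $0.06$. So $\arg G_2$, and hence $\arg\rho$, lies in $(-0.5,0)$. Next,

$$SQ=\frac{(6+5\Omega^2+i\Omega)(3+\Omega^2+i\Omega)}{2(2+i\Omega)(1+i\Omega)}.$$

The argument of the numerator lies in $(0.33,0.36)$, and that of the denominator lies in $(1.24,1.30)$. Hence $\arg(\rho SQ)\in(-1.47,0)$, and the last term of (S19) is positive too. ∎

### F. The stable limit cycle

Fix $T_0$ as in Section C with $\beta_0=2$. Let $B_*$ be the minimum of $B$ at $T=T_0$ over $1\le\beta\le2$. For $\beta$ close to 1, condition (S11) holds at $T=T_0$, and $\Theta_1>T_0+1$.

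By Section C, all eigenvalues then have negative real part for $T_0\le T<T_1$. At $T_1$ the same is true of all but the critical pair. Every crossing is to the right, so unstable eigenvalues exist for all $T>T_1$. Define $B_{\rm crit}$ as the value of $B$ at $T_1$. Part (i) of Theorem 2 follows from (H1).

By (5), (S12) and (S18),

$$T_1=\pi\sqrt{\frac{\zeta(2)-1}{\delta}}+2+O(\sqrt\delta).$$

Lemma 1 gives $\ln B_{\rm crit}=-(2+\delta)T_1+O(\delta)$, which is (7). The period at onset is $2\pi/(\bar u\omega_1)\sim2T_1e^{T_1}$. Since $\delta T_1\to0$, this proves part (iii).

For part (ii), fix $\beta$ and consider the branch given by (H2). The critical eigenvector has $y_1\neq0$. We may therefore choose the phase and the amplitude parameter so that $v=1+2a\cos\omega\tau+y_\perp$, as in Section D. Equations (S5) and (S14) give

$$i\Delta_\lambda(\omega-\omega_1)+\Delta_T(T-T_1)+\Lambda a^2=O(a^3),$$

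where the remainder may depend on $\beta$. Dividing by $\Delta_\lambda$ and taking real parts, we find

$$(T-T_1)\,{\rm Re}\,\frac{d\lambda}{dT}=a^2\,{\rm Re}\,\frac{\Lambda}{\Delta_\lambda}+O(a^3).\tag{S20}$$

By (S12) and Lemma 3,

$${\rm Re}\,\frac{\Lambda}{\Delta_\lambda}=\frac{(T_1-{\rm Re}\,\ell')\,{\rm Re}\,\mathcal C-{\rm Im}\,\ell'\;{\rm Im}\,\mathcal C}{(\beta^2+\Omega^2)\,|T_1-\ell'|^2}+O(\varepsilon).$$

As $\beta\downarrow1$, we have $T_1\sim\pi/\Omega$, ${\rm Re}\,\ell'=O(1)$ and ${\rm Im}\,\ell'=O(\Omega)$. By Lemma 4, the first term of the numerator is positive and of order $\Omega^3$, while the second is $O(\Omega^4)$. The fraction is thus of order $T_1^{-5}$ and dominates $\varepsilon$.

Equations (S13) and (S20) now show that $(T-T_1)/a^2$ has a positive limit. The orbits lie on the unstable side, and (H3) proves part (ii).

### G. Coexisting limit cycles

Fix $\beta>1$ with $\chi:={\rm Re}\,\mathcal C/(\beta^2+\Omega^2)\ne0$. By Lemma 4, this excludes at most finitely many values and allows $\beta=2$. Restrict $\omega$ to a small neighborhood of $\Omega$ on which $|H(in\omega)|$ stays below a constant less than 1 for all $|n|\ge2$.

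*Reduction.* We work with continuous functions of period $2\pi/\omega$ in the supremum norm. Let $P$ remove the harmonics $\pm1$. For $\mu=in\omega$ with $n\ne\pm1$, the symbol $1+\bar u\mu+G(\mu)$ is bounded away from zero. Its reciprocal is

$$\frac1{1+\bar u\mu}-\frac{G(\mu)}{(1+\bar u\mu)\,[1+\bar u\mu+G(\mu)]}.$$

The first term is convolution with a probability density. The second is uniformly summable over $n$. The corresponding operator therefore has a uniformly bounded inverse on the range of $P$.

By Lemma 1, the linear part of $\mathcal F$ differs from this operator by $O(\varepsilon)$ in norm, so it too has a uniformly bounded inverse there. The nonlinear part of $\mathcal F[1+y]$ is analytic and uniformly $O(\|y\|^2)$.

The contraction principle now solves

$$P\mathcal F[1+2a\cos\omega\tau+y_\perp]=0$$

for a unique small $y_\perp=O(a^2)$. The solution is analytic in a disc of complex $a$ that does not depend on $L$ or $\omega$, and it is real for real $a$. A shift by half a period shows that $\langle\mathcal F\rangle_1$ is odd in $a$. With $\alpha=a^2>0$, equation (S5) therefore reduces to

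$$\mathcal B(\alpha,\omega):=\frac{\langle\mathcal F\rangle_1}{a}=\Delta(i\omega)+\Lambda\alpha+O(\alpha^2)=0.\tag{S21}$$

The remainder is uniform in $L$, and $\partial_\alpha\mathcal B=\Lambda+O(\alpha)$.

For fixed $L$, the function $\mathcal B$ is also real analytic in $\omega$. Indeed, in the variable $\theta=\omega\tau$,

$$m_s=\Big[\partial_\theta+\frac{s+b_s/v}{\omega}\Big]^{-1}\frac{s\,m_{s-1}}{\omega}.$$

This remains defined for slightly complex $\omega$, with $\|m_s\|\lesssim s(s+b_s)^{-1}\|m_{s-1}\|$. Since $b_s/s\to\infty$, the sums $I_0$ and $I_1$ are analytic in $\omega$. So is $(1+\bar u\omega\partial_\theta)^{-1}$, and the analytic implicit function theorem applies.

*Counting.* Write

$$G(i\omega)=-(1+h)e^{-i\phi},\qquad h=|H(i\omega)|-1,\qquad\phi=\omega T-\vartheta(\omega)-\pi\pmod{2\pi}.$$

Fix a small $\alpha_0>0$. Let $J$ be the interval of frequencies on which

$$\frac13\le\frac{h}{\chi\alpha_0}\le\frac23.$$

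By (S10), $J$ has positive length and lies within $O(\alpha_0)$ of $\Omega$. It does not depend on $T$.

On $J$, the phase $\phi$ increases at speed $T+O(1)$. Hence $J$ contains $|J|T/2\pi+O(1)$ disjoint windows, in each of which $\phi$ runs from $-\alpha_0^{3/4}$ to $\alpha_0^{3/4}$. In any such window, Lemma 3 gives

$$\Lambda=\frac{\mathcal C}{\beta^2+\Omega^2}+O(\alpha_0^{3/4}+\varepsilon).$$

For $0\le\alpha\le\alpha_0$, Lemma 2 and (S21) then yield

$${\rm Re}\,\mathcal B=-h+\chi\alpha+O(\alpha_0^{3/2}+\varepsilon),\qquad{\rm Im}\,\mathcal B=\sin\phi+O(\alpha_0+\varepsilon).$$

Take $\alpha_0$ small and then $L$ large. The function ${\rm Re}\,\mathcal B$ has opposite signs at $\alpha=0$ and $\alpha=\alpha_0$, and its $\alpha$-derivative is close to $\chi$. It therefore vanishes exactly on an analytic graph $\alpha(\omega)\in(0,\alpha_0)$ over the window. Along this graph, ${\rm Im}\,\mathcal B$ is analytic and has opposite signs at the two ends. So it has at least one zero, and only finitely many.

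Each zero gives a positive periodic solution of (1). Its first harmonic is nonzero, so the integral of $c_1\,dt$ over a minimal period is $2\pi/\omega$. Different windows thus give different orbits. By uniqueness in the reduction, a nearby periodic orbit with nearby period would give a nearby zero of $\mathcal B$. The zeros are isolated, so each orbit is a limit cycle.

Finally, $T\sim\ln(1/B)/(\beta+1)$ by (3). This proves Theorem 3, with any $\sigma(\beta)<|J|/[2\pi(\beta+1)]$. ∎
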